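\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\diag}{diag}

\title{Smith Normal Forms of Hadamard Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The growth of the number $s(n)$ of integral equivalence classes of Hadamard matrices of order $n$ is determined. For each fixed odd $k$ it is shown that
$$\log_2 s(2^mk)=\frac{m^2}{2}-\Theta(m\log m).$$
If instead $m\ge3$ is fixed, and $k$ runs through the odd squarefree numbers for which there is a Hadamard matrix of order $4k$, then
$$s(2^mk)=\Theta\left(k^{\lfloor m/2\rfloor-1}\right).$$
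Analogous results are given for odd primes and for symmetric designs.
\end{abstract}

\section{Introduction}

A \emph{Hadamard matrix} of order $n$ is a $(\pm1)$-matrix $H$ with $HH^t=nI_n$. Two integer matrices $M$ and $N$ are \emph{integrally equivalent} if $N=UMV$ for some unimodular integer matrices $U$ and $V$, that is, if they have the same Smith normal form. Let $s(n)$ be the number of integral equivalence classes of Hadamard matrices of order $n$.

The problem of finding $s(n)$ goes back to Wallis and Wallis \cite{ww}, Newman \cite{newman} and Wallis \cite{wallis}. It is known that $s(4k)=1$ for every Hadamard order $4k$ with $k$ squarefree, that $s(16)=4$ and $s(32)=11$, and that $s(n)$ is unbounded. Phelps, Rif\`a and Villanueva \cite{prv} showed that the binary code of a Hadamard matrix of order $2^m\ge16$ can have any rank from $m+1$ to $2^{m-1}$. This rank is one more than the multiplicity of the invariant factor $2$, so
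$$s(2^m)\ge 2^{m-1}-m.$$
We know of no earlier lower bound that is more than linear in the order. On the other hand, the classical restrictions on the invariant factors leave room for about $n^{\frac12\log_2n}$ forms of order $n=2^m$.

This gap is closed here in favour of the upper bound. The main result, Theorem~\ref{main}, gives
$$s(n)=n^{\frac12\log_2n-\Theta(\log\log n)}$$
for orders with a fixed odd part. Theorem~\ref{fixed} gives $s(n)$ up to a constant factor when the power of two is fixed and the odd part is squarefree. These are counting results, and we do not obtain a list of all the forms that occur.

The matrices used are generalized Kronecker products, as in Di\c{t}\u{a} \cite{dita}. Their blocks differ by small changes in the spirit of switching, see \cite{prv,orrick}. The new point is that the whole Smith normal form can be computed when the changes are placed along upper sets of a certain partial order. Nearly all of the multiplicities can then be varied independently, over long ranges.

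For background on integral equivalence see \cite{wsw}.

\section{Preliminaries}
\subsection{Smith polynomials}

Fix a prime $p$, and let $R$ be the ring of rational numbers with denominator prime to $p$. A nonsingular matrix $M$ of order $n$ over $R$ is equivalent over $R$ to a unique matrix $\diag(p^{e_1},\ldots,p^{e_n})$ with $e_1\le\cdots\le e_n$. We call
$$f_M(z)=\sum_{i=1}^n z^{e_i}$$
the \emph{Smith polynomial} of $M$ at $p$. Two nonsingular integer matrices are integrally equivalent if and only if their Smith polynomials agree at every prime. Clearly
$$f_{M\oplus N}=f_M+f_N,\qquad f_{M\otimes N}=f_Mf_N,\qquad f_{pM}=zf_M.$$
Write $p^a\,\|\,c$ if $p^a$ is the exact power of $p$ dividing $c$. If $MN^t=cI$ and $p^a\,\|\,c$, then $N^t=cM^{-1}$, and so
\begin{equation}\label{dual}
f_N(z)=z^af_M(1/z).
\end{equation}
The \emph{column lattice} of $M$ is the $R$-module spanned by its columns.

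\begin{example}
At $p=2$ the matrix $H_2=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ has Smith polynomial $1+z$. The Sylvester matrix $H_2^{\otimes a}$ therefore has Smith polynomial $(1+z)^a$.
\end{example}

Let $s_p(n)$ be the number of Smith polynomials at $p$ of Hadamard matrices of order $n$. Then
$$s_2(n)\le s(n)\le\prod_{p\mid n}s_p(n).$$
The classical restrictions give the following upper bound.

\begin{prop}\label{upper}
Let $4\mid n$ and $p^m\,\|\,n$. Put $\delta=\lfloor m/2\rfloor$ if $p$ is odd, and $\delta=\lfloor m/2\rfloor-1$ if $p=2$. Then $s_p(n)\le\binom{n+\delta}{\delta}$.
\end{prop}
\begin{proof}
By \eqref{dual}, a Hadamard matrix $H$ of order $n$ has $f_H=\sum_{j=0}^mc_jz^j$ with $c_j=c_{m-j}$. Since $\sum_jc_j=n$, the coefficients $c_j$ with $j<\lfloor m/2\rfloor$ determine $f_H$. If $p=2$, then $c_0=1$, because $H$ has rank one modulo $2$. In both cases $f_H$ is determined by $\delta$ nonnegative integers with sum at most $n$.
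\end{proof}

Two published results are needed. A Hadamard matrix $H$ is \emph{skew} if $H+H^t=2I$. Such matrices exist in every order $2^j$ by the usual doubling, see \cite{wsw}.

\begin{prop}[Michael and Wallis \cite{mw}]\label{skew}
The invariant factors of a skew Hadamard matrix of order $4k$ are $1,2,2k,4k$, with multiplicities $1,2k-1,2k-1,1$.
\end{prop}

\begin{prop}[Seberry \cite{seberry}]\label{seb}
For each odd $k$ there is an integer $c$ for which a Hadamard matrix of order $2^ck$ exists.
\end{prop}

\subsection{Upper sets}

After a suitable ordering of its columns, a nonsingular matrix $M$ over $R$ can be written as
\begin{equation}\label{tri}
M=U\Delta T.
\end{equation}
Here $U$ is invertible over $R$, $\Delta=\diag(p^{e_1},\ldots,p^{e_n})$ with $e_1\le\cdots\le e_n$, and $T$ is upper triangular over $R$ with ones on the diagonal. To see this, move an entry divisible by the least power of $p$ to the upper left corner, make it a power of $p$ by scaling its row by a unit, clear the entries below it by row operations, and repeat on the remaining rows and columns.

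Now let $C=C_1\otimes\cdots\otimes C_d$, with a factorization \eqref{tri} chosen for each $C_i$. The columns of $C$ are indexed by tuples $x=(x_1,\ldots,x_d)$. Write $x\le y$ if $x_i\le y_i$ for all $i$, and let $e(x)$ be the sum of the exponents belonging to $x_1,\ldots,x_d$. A set $J$ of columns is an \emph{upper set} if $x\in J$ and $x\le y$ imply $y\in J$. For any set $J$ of columns put
$$F_J(z)=\sum_{x\in J}z^{e(x)},$$
and let $D_J$ be the diagonal matrix with entry $p$ on $J$ and $1$ elsewhere.

\begin{prop}\label{scale}
If $J$ is an upper set, then $f_{CD_J}=f_C+(z-1)F_J$.
\end{prop}
\begin{proof}
The Kronecker product of the factorizations gives $C=U\Delta T$, where $\Delta=\diag(p^{e(x)})$, $\det T=1$, and $T_{xy}=0$ unless $x\le y$. The matrix $T'=D_J^{-1}TD_J$ has its entries in $R$, since $T_{xy}=0$ whenever $x\in J$ and $y\notin J$. Also $\det T'=1$. Hence $CD_J=U(\Delta D_J)T'$ is equivalent to the diagonal matrix $\Delta D_J$.
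\end{proof}

\section{Hadamard matrices from switching systems}

The blocks of the construction are taken from families of the following kind.

\begin{definition}
A \emph{switching system} at $p$, of size $r$ and level $\beta$, is a family of Hadamard matrices $B_\varepsilon$, $\varepsilon\in\{0,1\}^r$, of a common order $h$, with the following property. There are a basis $u_1,\ldots,u_r,u_1',\ldots,u_r',v_1,\ldots,v_{h-2r}$ of $R^h$ and integers $\gamma_l\ge0$ such that, for every $\varepsilon$, the vectors
$$p^{\beta+\varepsilon_i}u_i,\qquad p^{\beta+1-\varepsilon_i}u_i',\qquad p^{\gamma_l}v_l$$
form a basis of the column lattice of $B_\varepsilon$.
\end{definition}

All members of a switching system have the same Smith polynomial,
$$f_B=rz^\beta(1+z)+\sum_lz^{\gamma_l}.$$

\begin{theorem}\label{formula}
Let $\{B_\varepsilon\}$ be a switching system at $p$ of size $r$, level $\beta$ and order $h$. Let $C=C_1\otimes\cdots\otimes C_d$ be a Hadamard matrix of order $c$ with $p^a\,\|\,c$, and let $J_1,\ldots,J_r$ be upper sets of its columns. Then there is a Hadamard matrix $H$ of order $ch$ with
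\begin{equation}\label{eq:main}
f_H(z)=f_C(z)f_B(z)+z^\beta(z-1)\sum_{i=1}^r\bigl(F_{J_i}(z)-z^aF_{J_i}(1/z)\bigr).
\end{equation}
\end{theorem}
\begin{proof}
For a column $x$ of $C$, let $\varepsilon(x)\in\{0,1\}^r$ have $i$th entry $1$ exactly when $x\in J_i$. Define
$$H=(C\otimes I_h)\,\diag_x\bigl(B_{\varepsilon(x)}\bigr).$$
Its blocks are the matrices $C_{yx}B_{\varepsilon(x)}$, and $HH^t=chI$. So $H$ is a Hadamard matrix.

Let $U$ have the common basis as its columns. Then $B_\varepsilon=U\Delta_\varepsilon V_\varepsilon$, where $V_\varepsilon$ is invertible over $R$ and $\Delta_\varepsilon$ is the diagonal matrix of the powers of $p$ in the definition. Since $I_c\otimes U$ commutes with $C\otimes I_h$, the matrix $H$ is equivalent to $(C\otimes I_h)\diag_x(\Delta_{\varepsilon(x)})$. After a permutation of rows and columns, this is
$$\bigoplus_{i=1}^r\Bigl(p^\beta CD_{J_i}\oplus p^\beta CD_{\overline{J_i}}\Bigr)\oplus\bigoplus_lp^{\gamma_l}C,$$
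where the bar denotes the complement.

For an upper set $J$ we have $(CD_J)(CD_{\overline J})^t=pcI$. Proposition~\ref{scale} and \eqref{dual} now give
\begin{align*}
f_{CD_J}(z)&=f_C(z)+(z-1)F_J(z),\\
f_{CD_{\overline J}}(z)&=z^{a+1}f_{CD_J}(1/z)=zf_C(z)-(z-1)z^aF_J(1/z).
\end{align*}
Adding the Smith polynomials of the summands yields \eqref{eq:main}.
\end{proof}

Large switching systems at the prime $2$ are obtained by permuting rows.

\begin{theorem}\label{two}
If $k$ is odd and there is a Hadamard matrix of order $4k$, then there is a switching system at $2$ of order $8k$, size $2k-1$ and level $1$.
\end{theorem}
\begin{proof}
Let $K$ be a Hadamard matrix of order $4k$ whose first column is $\mathbf1$. Let $\mathbf e_0,\ldots,\mathbf e_{4k-1}$ be the unit vectors, and put $g_y=\mathbf e_y-\mathbf e_0$ for $1\le y\le4k-2$. Then $\mathbf1,g_1,\ldots,g_{4k-2},\mathbf e_0$ is a basis of $R^{4k}$.

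Each column of $K$ is $\mathbf1-2w$, where $w$ is a $(0,1)$-vector of weight $0$ or $2k$. Summing coordinates shows that the coefficient of $\mathbf e_0$ in the expansion of $w$ is even. So the column lattice of $K$ is contained in
$$\langle\mathbf1,\ 2g_1,\ldots,2g_{4k-2},\ 4\mathbf e_0\rangle.$$
Both lattices have index $2^{4k}$ in $R^{4k}$, since $|\det K|=(4k)^{2k}$. Hence they are equal.

Put $\mathbf a=(1,1)^t$ and $\mathbf b=(0,1)^t$, so that $H_2$ has column lattice $\langle\mathbf a,2\mathbf b\rangle$. The column lattice $\Lambda$ of $H_2\otimes K$ is the tensor product of these two lattices. Index the rows of $H_2\otimes K$ by $\{0,1\}\times\{0,\ldots,4k-1\}$. For $1\le i\le2k-1$, let $\tau_i$ interchange the coordinates $(1,2i-1)$ and $(1,2i)$. Let $B_\varepsilon$ be obtained from $H_2\otimes K$ by applying to its rows those $\tau_i$ for which $\varepsilon_i=1$.

Fix $i$, and write $g=g_{2i-1}$ and $g'=g_{2i}$. The map $\tau_i$ fixes every vector of the tensor basis other than
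$$\mathbf a\otimes g,\quad\mathbf a\otimes g',\quad\mathbf b\otimes g,\quad\mathbf b\otimes g'.$$
It interchanges the last two, fixes $\mathbf a\otimes(g+g')$, and sends
$$u_i=\mathbf a\otimes g\qquad\text{to}\qquad u_i'=\mathbf a\otimes g+\mathbf b\otimes(g'-g).$$
The vectors $u_i$, $u_i'$, $\mathbf a\otimes(g+g')$, $\mathbf b\otimes g$ are a basis of the span of those four vectors. The corresponding summand of $\Lambda$ is
$$\langle2\mathbf a\otimes g,\ 2\mathbf a\otimes g',\ 4\mathbf b\otimes g,\ 4\mathbf b\otimes g'\rangle=\langle2u_i,\ 4u_i',\ 2\mathbf a\otimes(g+g'),\ 4\mathbf b\otimes g\rangle,$$
and its image under $\tau_i$ is
$$\langle4u_i,\ 2u_i',\ 2\mathbf a\otimes(g+g'),\ 4\mathbf b\otimes g\rangle.$$
Making this change of basis for every $i$ gives the required common basis.
\end{proof}

\begin{example}
Take $k=1$ and $C=H_2^{\otimes3}$. The columns of $C$ are the subsets of a $3$-set, ordered by inclusion, and $e(x)=|x|$. Let $J$ consist of the whole set and $j$ of its $2$-subsets, so that $F_J=z^3+jz^2$. Formula \eqref{eq:main} gives the following multiplicities of invariant factors in order $64$.
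\[
\begin{array}{|c|ccccccc|}\hline
&1&2&4&8&16&32&64\\\hline
J=\emptyset&1&6&15&20&15&6&1\\
j=0&1&7&14&20&14&7&1\\
j=1&1&7&15&18&15&7&1\\
j=2&1&7&16&16&16&7&1\\
j=3&1&7&17&14&17&7&1\\\hline
\end{array}
\]
The last four matrices are integrally inequivalent, although their binary codes have the same rank.
\end{example}

\section{Orders with a fixed odd part}

Most exponents of a Sylvester matrix lie near the middle. To get many columns at nearly every exponent, we build $C$ from skew matrices of different orders.

\begin{theorem}\label{main}
Let $m\ge23$ and $t=\lceil\log_2m\rceil$. Then
\begin{equation}\label{lower}
\log_2s_2(2^m)\ge\tfrac12(m-3-3t)(m-3-4t).
\end{equation}
Moreover, for each fixed odd $k$, as $m\to\infty$,
$$\frac{m^2}2-\frac72m\log_2m-O(m)\le\log_2s(2^mk)\le\frac{m^2}2-\frac12m\log_2m+O(m).$$
\end{theorem}
\begin{proof}
Put $a=m-3$ and $W=a-4t$, so that $0\le W<2^t$. Define
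$$w_i=\min\{2^{i-1},\,W-w_1-\cdots-w_{i-1}\}\qquad(1\le i\le t).$$
These numbers have sum $W$, and every integer from $0$ to $W$ is the sum of some of them. Let $S_i$ be a skew Hadamard matrix of order $2^{w_i+3}$, and let
$$C=S_1\otimes H_2\otimes S_2\otimes H_2\otimes\cdots\otimes S_t\otimes H_2.$$
The order of $C$ is $2^{W+4t}=2^a$.

By Proposition~\ref{skew}, the columns of $S_i$, ordered as in \eqref{tri}, have the exponents $0,1,w_i+2,w_i+3$. Each of the middle two exponents occurs $2^{w_i+2}-1$ times. Give these columns the \emph{heights} $0,1,2,3$, respectively. Give the two columns of $H_2$ the heights $0,1$, equal to their exponents. The height of a column of $C$ is the sum of the heights of its $2t$ coordinates.

For each integer $j$ with $0\le j<W/2$, choose $I_j\subseteq\{1,\ldots,t\}$ with $\sum_{i\in I_j}w_i=j$. Let $X_j$ be the set of columns of $C$ whose two coordinates in the $i$th factor $S_i\otimes H_2$ have heights
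$$(2,0)\ \text{ for } i\in I_j,\qquad(1,1)\ \text{ for } i\notin I_j.$$
Every $x\in X_j$ has height $2t$ and exponent $e(x)=2t+j<a/2$. Also
$$|X_j|=\prod_{i=1}^t(2^{w_i+2}-1)\ge2^{W+t}.$$
If $x\in X_j$ and $x\le y$, then no coordinate of $y$ has smaller height than the corresponding coordinate of $x$. So either $y$ has height greater than $2t$, or $y\in X_j$.

Choose arbitrary integers $n_j$ with $0\le n_j\le|X_j|$. Let $J$ consist of all columns of height greater than $2t$ together with, for each $j$, the last $n_j$ elements of $X_j$ in lexicographic order. By the preceding paragraph, $J$ is an upper set. We have
$$F_J(z)=F_0(z)+\sum_{0\le j<W/2}n_jz^{2t+j},$$
where $F_0$ does not depend on the $n_j$.

Apply Theorem~\ref{formula} to $C$, $J$ and the switching system of order $8$ and size $1$ from Theorem~\ref{two}. This gives a Hadamard matrix of order $2^m$, whose Smith polynomial determines $F_J(z)-z^aF_J(1/z)$. All the exponents $2t+j$ are less than $a/2$, so this polynomial determines every $n_j$. There are at least $2^{(W+t)W/2}$ choices of the $n_j$, which proves \eqref{lower}.

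Now fix an odd $k$ and a Hadamard matrix of order $2^ck$, using Proposition~\ref{seb}. Taking the Kronecker product with it multiplies Smith polynomials by a fixed nonzero polynomial. Hence $s(2^mk)\ge s_2(2^{m-c})$, and the lower estimate follows from \eqref{lower}.

For the upper estimate put $n=2^mk$ and $\delta=\lfloor m/2\rfloor-1$. By Proposition~\ref{upper},
$$\log_2s_2(n)\le\delta\log_2\frac{6n}{\delta}=\frac{m^2}2-\frac12m\log_2m+O(m).$$
The same proposition gives $\log_2s_p(n)=O(m)$ for each prime $p$ dividing $k$.
\end{proof}

\begin{remark}
The multiplicities in order $2^m$, $m\ge4$, satisfy no linear equation or linear congruence beyond those implied by $c_0=1$, $c_j=c_{m-j}$ and $\sum_jc_j=2^m$. Indeed, the difference of two integer polynomials satisfying these conditions is an integer combination of the polynomials
$$z(z-1)(z^l-z^{a-l}),\qquad a=m-3,\quad0\le l<a/2.$$
Each of these is a difference of two Smith polynomials. Take $C=H_2^{\otimes a}$, and compare in \eqref{eq:main} the upper set $\{x:e(x)>l\}$ with the one obtained by adding a single column of exponent $l$.
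\end{remark}

\section{Orders with a fixed power of a prime}

When the switching system is large, very simple upper sets suffice.

\begin{prop}\label{many}
In the setting of Theorem~\ref{formula}, suppose that each of $1,z,\ldots,z^a$ occurs in $f_C$, and put $\delta=\lceil a/2\rceil$. Then $s_p(ch)\ge\binom{r+\delta}{\delta}$.
\end{prop}
\begin{proof}
Write $f_C=\sum_lc_lz^l$. For $0\le j_1\le\cdots\le j_r\le\delta$, take the upper sets $J_i=\{x:e(x)\ge j_i\}$. If $0\le l<\delta$, then $a-l\ge\delta$. So the coefficient of $z^l$ in the sum in \eqref{eq:main} is
$$c_l\,\bigl|\{i:j_i\le l\}\bigr|-rc_{a-l}.$$
As $c_l>0$, these coefficients determine $(j_1,\ldots,j_r)$. There are $\binom{r+\delta}{\delta}$ such sequences.
\end{proof}

\begin{theorem}\label{fixed}
Let $k$ be odd, and suppose that there is a Hadamard matrix of order $4k$. Let $m\ge3$ and $\delta=\lfloor m/2\rfloor-1$. Then
$$\binom{2k-1+\delta}{\delta}\le s_2(2^mk)\le\binom{2^mk+\delta}{\delta}.$$
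If $k$ is squarefree, then $s(2^mk)=s_2(2^mk)$, and so $s(2^mk)=\Theta(k^\delta)$ for fixed $m$.
\end{theorem}
\begin{proof}
For the lower bound use Theorem~\ref{two} and Proposition~\ref{many} with $C=H_2^{\otimes(m-3)}$, noting that $\lceil(m-3)/2\rceil=\delta$. Proposition~\ref{upper} gives the upper bound. It also gives $s_p(2^mk)=1$ for every odd prime $p$ with $p\,\|\,k$.
\end{proof}

Proposition~\ref{upper} is sharp up to a constant factor at odd primes too. By Proposition~\ref{seb}, an order $h$ as in the next theorem exists for every $p$.

\begin{theorem}
Let $p$ be an odd prime, and let $h$ and $k$ be orders of Hadamard matrices with $p\,\|\,h$ and $p\nmid k$. Let $m\ge1$ and $\delta=\lfloor m/2\rfloor$. Then
$$\binom{k+\delta}{\delta}\le s_p(h^mk)\le\binom{h^mk+\delta}{\delta}.$$
\end{theorem}
\begin{proof}
Let $A_0$ be a Hadamard matrix of order $h$, and let $A_1$ be obtained from it by negating the first row. By \eqref{dual}, both have Smith polynomial $\frac h2(1+z)$. So the column lattice of $A_i$ is the full preimage of the code $\mathcal C_i\subseteq\mathbb F_p^h$ spanned by its columns. These codes are self-orthogonal.

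The words with first coordinate zero form a common hyperplane $\mathcal C$ of $\mathcal C_0$ and $\mathcal C_1$. Let $u$ and $u'$ be the first columns of $A_0$ and $A_1$. The vector $u-u'$ has weight one, so it is not in $\mathcal C_0$. Hence $u$, $u'$ and a basis of $\mathcal C$ are independent modulo $p$. Extend them to a basis of $\mathbb F_p^h$ and lift it to $R^h$. With this basis, $\{A_0,A_1\}$ is a switching system of size $1$ and level $0$.

Let $K$ be a Hadamard matrix of order $k$, and put
$$B_\varepsilon=\diag(A_{\varepsilon_1},\ldots,A_{\varepsilon_k})\,(K\otimes I_h).$$
This is a Hadamard matrix. Since $K$ is invertible over $R$, its column lattice is the direct sum of those of the $A_{\varepsilon_i}$. So the $B_\varepsilon$ form a switching system of size $k$. The bounds now follow from Proposition~\ref{many}, with $C=A_0^{\otimes(m-1)}$, and Proposition~\ref{upper}.
\end{proof}

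\section{An application to symmetric designs}

The \emph{Smith group} of a symmetric design with $v$ points and incidence matrix $N$ is $\mathbb Z^v/N\mathbb Z^v$.

\begin{corollary}
For $4\mid n$, the symmetric $(n-1,n/2,n/4)$ designs have exactly $s(n)$ nonisomorphic Smith groups. In particular, the designs with the classical parameters
$$(2^m-1,\ 2^{m-1},\ 2^{m-2})$$
have $2^{m^2/2-\Theta(m\log m)}$ nonisomorphic Smith groups.
\end{corollary}
\begin{proof}
A $(0,1)$-matrix $N$ is the incidence matrix of such a design if and only if
$$\begin{bmatrix}1&\mathbf1^t\\\mathbf1&\mathbf1\mathbf1^t-2N\end{bmatrix}$$
is a Hadamard matrix. Every Hadamard matrix takes this shape after some rows and columns are negated. Subtracting the first row from the other rows, and then the first column from the other columns, turns it into $[1]\oplus(-2N)$. So its Smith normal form and that of $N$ determine each other. The last assertion follows from Theorem~\ref{main}.
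\end{proof}

\end{document}
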